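\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[Extensions with exact quotient]{Extensions with exact quotient do not detect exactness of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\mc}{\mathcal}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We construct a separable unital $C^*$-algebra $\mc A$ which is not exact, although the sequence $0\to\mc A\otimes\mc J\to\mc A\otimes\mc B\to\mc A\otimes(\mc B/\mc J)\to0$ of minimal tensor products is exact whenever $\mc B/\mc J$ is an exact $C^*$-algebra. In particular, Wassermann's extension $C^*(\F_2)\to C^*_r(\F_2)$ is not a test for exactness, and every strongly convergent sequence whose limit generates an exact $C^*$-algebra remains strongly convergent with coefficients in $\mc A$. The algebra $\mc A$ lies between the full and reduced $C^*$-algebras of a free group.
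\end{abstract}

\maketitle

\section{Introduction}

Let $\mc A$ be a $C^*$-algebra, and write $\otimes$ for the minimal tensor product. Each closed ideal $\mc J$ of a $C^*$-algebra $\mc B$ gives rise to a sequence
\begin{equation}\label{seq}
0\to\mc A\otimes\mc J\to\mc A\otimes\mc B\to\mc A\otimes(\mc B/\mc J)\to0,
\end{equation}
and $\mc A$ is called exact if all of these sequences are exact. Wassermann discovered that \eqref{seq} fails to be exact when $\mc A=\mc B=C^*(\F_2)$ and $\mc B/\mc J=C^*_r(\F_2)$ \cite{w1}. Kirchberg later proved that a single extension is enough to decide the matter: $\mc A$ is exact as soon as \eqref{seq} is exact for the ideal of compact operators in $\B(\ell^2)$ \cite{k1}.

The quotient in Kirchberg's test is the Calkin algebra, which contains every separable $C^*$-algebra. How much smaller can the quotient be? A nuclear quotient gives no information, since \eqref{seq} is then exact for every $\mc A$ (see \cite{eh}). The next candidates are the exact quotients, and first among them is Wassermann's $C^*_r(\F_2)$. The corresponding question for nuclearity was settled very recently. Awazu and Roydor showed that the Calkin algebra detects nuclearity (see \cite{r}), and Zhao, Dong and Tao showed that $C^*_r(\F_2)$ already does so: $\mc A$ is nuclear if and only if $\mc A\otimes_{\max}C^*_r(\F_2)=\mc A\otimes C^*_r(\F_2)$ \cite{zdt}. It follows that Wassermann's extension does detect exactness among $C^*$-algebras with the weak expectation property, because these satisfy $\mc A\otimes_{\max}C^*(\F_2)=\mc A\otimes C^*(\F_2)$ \cite{k2}. To our knowledge the question for general $\mc A$ has remained open.

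We show that Wassermann's extension does not detect exactness, and that neither do all of the extensions with exact quotient taken together. Namely, there is one separable unital nonexact $C^*$-algebra $\mc A$ for which \eqref{seq} is exact whenever $\mc B/\mc J$ is exact. Nothing is assumed about $\mc B$ or $\mc J$. This has a consequence for strong convergence, where exactness is the usual hypothesis for passing from scalar to operator coefficients \cite{ht}: every strongly convergent sequence with an exact limit converges strongly with coefficients in $\mc A$. The closest earlier example is Pisier's subexponential $C^*$-algebra \cite{p1}, which is not exact but behaves like an exact algebra when tested against independent Gaussian random matrices. Its nonexactness is, however, witnessed by a particular sequence of matrices converging to a circular system, and hence by an extension with exact quotient.

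Our algebra is generated by a representation $\pi_r\otimes\tau$ of a free group. Here $\pi_r$ is the representation with coefficient $w\mapsto r^{|w|}$, the parameter $r$ is chosen just outside of the tempered range, and $\tau$ is a direct sum of finite dimensional representations of a quotient $\Gamma$ with property (T). The role of $\pi_r$ is to hide $\tau$. A commuting $C^*$-algebra can distinguish the limiting part of $\pi_r\otimes\tau$ from the regular representation only if its commutant carries a $\Gamma$-invariant normal state. We choose $\Gamma$ and $\tau$ so that this never happens for an exact $C^*$-algebra.

We refer to \cite{bo} for tensor products and exactness, and to \cite{bhv} for property (T). Besides standard material, the proof relies on Osajda's residually finite nonexact groups \cite{os}, the Kazhdan groups of Ershov and Jaikin-Zapirain \cite{ej}, and Ozawa's theorem on weakly exact group von Neumann algebras \cite{oz}. The next section collects what we need about representations of free groups and concludes with an absorption principle for $\pi_r$. The last section contains the construction of $\mc A$ and the proofs of the results described above.

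\section{Tempered representations}

Let $\F$ be the free group on $d$ generators, where $2\leq d<\infty$, and put $q=2d-1$. We write $|w|$ for the length of $w\in\F$, $S_m$ for the set of words of length $m$, and $\chi_m=\sum_{w\in S_m}w\in\C[\F]$. All group representations are unitary. A representation of $\F$ is tempered if it is weakly contained in the left regular representation $\lambda$. The algebraic tensor product is denoted by $\odot$.

For $0<r<1$, Haagerup's positive definite function $w\mapsto r^{|w|}$ \cite{h} has the following realization, due to Pytlik and Szwarc \cite{ps}. Writing $w_k$ for the initial segment of $w$ of length $k$, put
$$\eta_w=r^{|w|}\delta_e+\sqrt{1-r^2}\,\sum_{k=1}^{|w|}r^{|w|-k}\delta_{w_k}\in\ell^2(\F).$$
These vectors span the finitely supported functions and satisfy $\langle\eta_v,\eta_w\rangle=r^{|v^{-1}w|}$. Hence $\pi_r(g)\eta_w=\eta_{gw}$ defines a representation on $\ell^2(\F)$ with cyclic vector $\delta_e$, and $\langle\pi_r(w)\delta_e,\delta_e\rangle=r^{|w|}$. If $w\neq e$ and $w'$ is obtained by deleting the last letter of $w$, then $\sqrt{1-r^2}\,\delta_w=\eta_w-r\eta_{w'}$. It follows that $\pi_r(g)\delta_w=\delta_{gw}$ whenever $|w|>|g|$.

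We will use the following facts.
\begin{itemize}
\item (Fell's absorption principle) For every representation $\theta$ of $\F$, the representation $\lambda\otimes\theta$ is a multiple of $\lambda$. Thus the tensor product of a tempered representation with an arbitrary one is tempered.
\item (Haagerup's inequality \cite{h}) $\|\lambda(\chi_m)\|\leq(m+1)|S_m|^{1/2}$.
\item $\lambda$ is weakly contained in $\pi_r$, as one sees by translating finitely supported vectors far to the right.
\item Each $\pi_r(g)$ belongs to $\mc T=C^*_r(\F)+\K(\ell^2(\F))$. This $C^*$-algebra is exact, since it is contained in the nuclear algebra $\ell^\infty(\F)\rtimes_r\F$ \cite[Section 5.1]{bo}.
\item The relations $\chi_1^2=\chi_2+(q+1)\chi_0$ and $\chi_1\chi_m=\chi_{m+1}+q\chi_{m-1}$ ($m\geq2$) give the identity of formal power series
$$\sum_{m\geq0}\chi_mz^m=(1-z^2)(1-\chi_1z+qz^2)^{-1}.$$
\end{itemize}

Now let $\Gamma$ be a discrete group with property (T). Choose $d$ and a surjection $\F\to\Gamma$ which sends one of the free generators to the identity. Representations of $\Gamma$ will be viewed as representations of $\F$ through this map. If $\theta$ is a representation of $\Gamma$ without nonzero invariant vectors, then the spectrum of $\theta(\chi_1)$ lies in $[-2d+4,2d-\varepsilon]$, where $\varepsilon>0$ does not depend on $\theta$. Since $2d=q+1$, there is a number $\kappa\in(\sqrt q,q)$ such that
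\begin{equation}\label{gap1}
\|\theta(\chi_1)\|\leq\kappa+q/\kappa<2d
\end{equation}
for all such $\theta$. For real $t$ with $|t|\leq\kappa+q/\kappa$, we can write $1-tz+qz^2=(1-\alpha z)(1-\beta z)$ with $|\alpha|,|\beta|\leq\kappa$. The power series identity and the spectral theorem therefore yield
\begin{equation}\label{gap}
\|\theta(\chi_m)\|\leq2(m+1)\kappa^m\qquad(m\geq0).
\end{equation}
From now on $r$ is a fixed positive number satisfying
\begin{equation}\label{r}
1/q<r^2<1/\kappa.
\end{equation}

To apply \eqref{gap} in the presence of operator coefficients, we need a Cauchy--Schwarz inequality which goes back to Haagerup and Pisier (see \cite{p2}). We include the short proof. For a von Neumann algebra $\mc N$, we let $L^p(\mc N)$ denote Haagerup's noncommutative $L^p$-space and $\tr$ the canonical functional on $L^1(\mc N)$ (see \cite{px}).

\begin{lemma}\label{cs}
Let $\mc N\subset\B(\Hi)$ be a von Neumann algebra, $y_1,\ldots,y_k\in\mc N$ and $z_1,\ldots,z_k\in\mc N'$. Let $Y$ be the operator $\xi\mapsto\sum_iy_i\xi y_i^*$ on $L^2(\mc N)$. Then
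$$\Big\|\sum_iy_iz_i\Big\|^2\leq\|Y\|\,\Big\|\sum_iz_i^*z_i\Big\|^{1/2}\Big\|\sum_iz_iz_i^*\Big\|^{1/2}.$$
\end{lemma}

\begin{proof}
By the structure theorem for normal representations, there are a Hilbert space $\mc K$ and a projection $p\in\widetilde{\mc N}=\mc N\vt\B(\mc K)$ such that $\Hi=(1\otimes e_{11})L^2(\widetilde{\mc N})p$. Here $\mc N=\mc N\otimes1$ acts by left multiplication, and $\mc N'$ consists of the right multiplications by elements of $p\widetilde{\mc N}p$. Let $z_i$ be right multiplication by $c_i$. Given unit vectors $\xi,\eta\in\Hi$, use the polar decomposition to write $\xi=\xi_1\xi_2$ and $\eta=\eta_1\eta_2$ with all four factors of norm one in $L^4(\widetilde{\mc N})$. Then
$$\Big|\sum_i\langle y_iz_i\xi,\eta\rangle\Big|^2=\Big|\sum_i\tr\big((\eta_1^*y_i\xi_1)(\xi_2c_i\eta_2^*)\big)\Big|^2\leq\sum_i\|\eta_1^*y_i\xi_1\|_2^2\ \sum_i\|\xi_2c_i\eta_2^*\|_2^2.$$
The first sum on the right equals $\sum_i\langle y_i\xi_1\xi_1^*y_i^*,\eta_1\eta_1^*\rangle$. It is at most $\|Y\|$, since $L^2(\widetilde{\mc N})$ is a multiple of $L^2(\mc N)$ as an $\mc N$-bimodule. With $a=\eta_2^*\eta_2$ and $b=\xi_2^*\xi_2$, the second sum equals $\sum_i\langle c_ia,bc_i\rangle$, which is at most $\|\sum_ic_i^*c_i\|^{1/2}\|\sum_ic_ic_i^*\|^{1/2}$.
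\end{proof}

We can now state the absorption principle on which both of our theorems rest. A related summation over spheres, without the coefficient algebra $\mc Q$, appears in \cite[Lemma 2.4]{zdt}.

\begin{prop}\label{absorption}
Let $U$ be a representation of $\Gamma$ on $\Hi$, and let $V$ be a unital representation of a unital $C^*$-algebra $\mc Q$ on $\Hi$ which commutes with $U$. Suppose that no normal state on $V(\mc Q)'$ is invariant under conjugation by $U(\Gamma)$. Then
$$\Big\|\sum_w\pi_r(w)\otimes U(w)V(b_w)\Big\|\leq\Big\|\sum_w\lambda(w)\otimes b_w\Big\|_{\min}$$
for every finitely supported family $(b_w)_{w\in\F}$ in $\mc Q$.
\end{prop}

\begin{proof}
Put $\mc N=V(\mc Q)'$, and let $\theta$ be the representation $\theta(g)\xi=U(g)\xi U(g)^*$ of $\Gamma$ on $L^2(\mc N)$. An invariant unit vector $\xi$ would give an invariant normal state $y\mapsto\langle y\xi,\xi\rangle$ on $\mc N$. So there is no such vector, and \eqref{gap} applies to $\theta$.

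Let $x=\sum_w\lambda(w)\otimes b_w$. Slicing $x^*x$ and $xx^*$ with the canonical trace of $C^*_r(\F)$ shows that $\sum_wb_w^*b_w$ and $\sum_wb_wb_w^*$ have norm at most $\|x\|_{\min}^2$. By Lemma \ref{cs}, applied to each sphere in turn,
\begin{equation}\label{bound}
\Big\|\sum_wr^{|w|}U(w)V(b_w)\Big\|\leq\sum_{m\geq0}r^m\|\theta(\chi_m)\|^{1/2}\,\|x\|_{\min}\leq C\|x\|_{\min},
\end{equation}
where $C=\sum_m\big(2(m+1)(r^2\kappa)^m\big)^{1/2}$ is finite by \eqref{r}.

It remains to remove the constant. Let $\Pi$ be the representation of $C^*(\F)\otimes_{\max}\mc Q$ on $\ell^2(\F)\otimes\Hi$ given by $\Pi(w\otimes b)=\pi_r(w)\otimes U(w)V(b)$, and let $\mc I$ be the kernel of the quotient map onto $C^*_r(\F)\otimes\mc Q$. The operator on the left of \eqref{bound} is the compression of $\Pi(\sum_ww\otimes b_w)$ to $\delta_e\otimes\Hi$. By continuity, the compression of $\Pi(y^*y)$ vanishes for every $y\in\mc I$. Hence $\Pi(\mc I)$ annihilates $\delta_e\otimes\Hi$. The common kernel of $\Pi(\mc I)$ is invariant under $\Pi$, so it contains $\pi_r(w)\delta_e\otimes\Hi$ for every $w\in\F$. As $\delta_e$ is cyclic for $\pi_r$, we conclude that $\Pi(\mc I)=0$.
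\end{proof}

\section{Exactness of tensor products}

Let $\mc J$ be a closed ideal of $\mc B$. The quotient $(\mc A\otimes\mc B)/(\mc A\otimes\mc J)$ is the completion of $\mc A\odot(\mc B/\mc J)$ in a $C^*$-norm $\|\cdot\|_{\mc J}$, and \eqref{seq} is exact precisely when this is the minimal norm. If $\widetilde x\in\mc A\odot\mc B$ is a lift of $x$ and $(e_i)$ is an approximate unit for $\mc J$, then
\begin{equation}\label{quot}
\|x\|_{\mc J}=\lim_i\big\|\widetilde x\,\big(1\otimes(1-e_i)\big)\big\|_{\min}.
\end{equation}
In particular, $\|x\|_{\mc J}$ does not change when $\mc A$ is enlarged or when a unit is adjoined to $\mc B$. We will compare the two norms by means of Proposition \ref{absorption}. Our first task is to choose the group $\Gamma$. The normalized trace of a matrix algebra is denoted by $\tr$.

\begin{lemma}\label{group}
There exist a discrete group $\Gamma$ with property \textnormal{(T)}, a nonexact subgroup $H\leq\Gamma$, and irreducible representations $\tau_n$ of $\Gamma$ of finite dimensions $d_1<d_2<\cdots$ such that $\tr\tau_n(h)\to0$ for every $h\in H\setminus\{e\}$.
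\end{lemma}

\begin{proof}
By \cite{os} there is a finitely generated, residually finite, nonexact group $G$. The ring $R=\Z[G]$ is finitely generated and residually finite. Let $\Gamma=EL_3(R)$ be the group generated by the elementary $3\times3$ matrices over $R$. It is residually finite, and it has property (T) because $EL_3$ of any finitely generated unital ring does \cite{ej}. By Whitehead's lemma, $\Gamma$ contains
$$H=\{\mathrm{diag}(g,1,1):g\in[G,G]\}.$$
This group is not exact, since $G/[G,G]$ is abelian and exactness of groups is preserved by extensions \cite{kw}. Conjugating $\mathrm{diag}(g,1,1)$ by the elementary matrix $e_{12}(x)$ produces a matrix with $(1,2)$-entry $(1-g)x$. Letting $x$ run through $G$, we see that each $h\in H\setminus\{e\}$ has an infinite conjugacy class in $\Gamma$.

Enumerate $H\setminus\{e\}$ as $h_1,h_2,\ldots$ and fix $n$. There is a finite quotient $K$ of $\Gamma$ in which each of $h_1,\ldots,h_n$ has more than $n^2$ conjugates. The orthogonality relations for characters give
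$$\sum_{\theta\in\widehat K}\frac{(\dim\theta)^2}{|K|}\sum_{j=1}^n|\tr\theta(h_j)|^2=\sum_{j=1}^n\frac1{|h_j^K|}<\frac1n,$$
where $h_j^K$ is the conjugacy class of the image of $h_j$. Hence some $\tau_n\in\widehat K$ satisfies $|\tr\tau_n(h_j)|^2<1/n$ for all $j\leq n$. For every $k$, the matrices $\tau_n(h_1),\ldots,\tau_n(h_k)$ are asymptotically orthonormal with respect to $\tr$. So $\dim\tau_n\to\infty$, and it suffices to pass to a subsequence.
\end{proof}

Fix $\Gamma$, $H$ and $(\tau_n)$ as in the lemma, and choose $\F\to\Gamma$ and $r$ as in the previous section. Let $\mc M=\prod_nM_{d_n}$, let $\mc M_0=\bigoplus_nM_{d_n}$ be its ideal of sequences tending to zero, and let $p_n\in\mc M_0$ be the unit of the $n$th summand. Put $\tau(g)=(\tau_n(g))_n\in\mc M$. We define
$$\mc A=C^*(a_w:w\in\F)\subset\mc T\otimes\mc M,\qquad\text{where }a_w=\pi_r(w)\otimes\tau(w).$$
This is a separable unital $C^*$-algebra. Since $\pi_r$ weakly contains $\lambda$, Fell's absorption principle shows that $a_w\mapsto\lambda(w)$ extends to a quotient map $\mc A\to C^*_r(\F)$.

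The proof of our first theorem uses property (T) in the manner of Wassermann \cite{w2}. As in \cite{wi}, two tensor norms are told apart by whether their restrictions to the diagonal subgroup are tempered.

\begin{theorem}\label{nonexact}
The $C^*$-algebra $\mc A$ is not exact.
\end{theorem}

\begin{proof}
We show that \eqref{seq} is not exact for the ideal $\mc M_0$ of $\mc M$. Represent $\mc M/\mc M_0$ faithfully and unitally on a Hilbert space $\Hi$, and let $\sigma(g)\in\mc M/\mc M_0$ be the class of the sequence $(\overline\tau_n(g))_n$ of complex conjugates. If $\theta$ is an irreducible finite dimensional representation of $\Gamma$, then $\overline\theta\otimes\overline\tau_n$ has no nonzero invariant vectors once $d_n>\dim\theta$. By \eqref{gap1},
$$\|(\overline\theta\otimes\sigma)(\chi_1)\|=\limsup_n\|(\overline\theta\otimes\overline\tau_n)(\chi_1)\|<2d,$$
so $\theta$ is not contained in $\sigma$. Thus $\sigma$ has no nonzero finite dimensional subrepresentation. Consequently no normal state on $\B(\Hi)$ is invariant under conjugation by $\sigma(\Gamma)$, as the eigenspaces of its density operator would be invariant. Proposition \ref{absorption} with $\mc Q=\C$ now says that $\pi_r\otimes\sigma$ is tempered, and hence so is $\pi_r\otimes\tau\otimes\sigma$. The elements $x_m=\sum_{w\in S_m}a_w\otimes\sigma(w)$ of $\mc A\odot(\mc M/\mc M_0)$ therefore satisfy
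$$\|x_m\|_{\min}\leq\|\lambda(\chi_m)\|\leq(m+1)|S_m|^{1/2}.$$

On the other hand, $\tau\otimes\overline\tau_n$ contains the trivial representation for every $n$. By \eqref{quot},
$$\|x_m\|_{\mc M_0}=\limsup_n\|(\pi_r\otimes\tau\otimes\overline\tau_n)(\chi_m)\|\geq\|\pi_r(\chi_m)\|\geq r^m|S_m|.$$
Since $|S_m|\geq q^m$ and $r^2q>1$, the two norms differ when $m$ is large.
\end{proof}

We now turn to extensions with exact quotient. The next lemma identifies the invariant states that could obstruct an application of Proposition \ref{absorption}. Its proof follows Kirchberg's analysis of amenable traces on Kazhdan groups \cite{k3}.

\begin{lemma}\label{states}
Let $\psi$ be a state on $\mc M$ which vanishes on $\mc M_0$ and is invariant under conjugation by $\tau(\Gamma)$. Then $\psi(\tau(h))=0$ for every $h\in H\setminus\{e\}$.
\end{lemma}

\begin{proof}
By Day's convexity argument, $\psi$ is the weak* limit of a net of normal states which is asymptotically invariant in norm. By the Powers--St{\o}rmer inequality, the square roots $\xi_i\in L^2(\mc M)$ of their densities are asymptotically invariant unit vectors for the conjugation representation. Property (T) gives $\|\xi_i-P\xi_i\|\to0$, where $P$ is the projection onto the invariant vectors. By Schur's lemma, each coordinate of $P\xi_i$ is a scalar matrix. Hence $\psi$ is the weak* limit of functionals
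$$(x_n)_n\mapsto\sum_nc_{i,n}\tr(x_n),\qquad\text{where }c_{i,n}\geq0\text{ and }\sum_nc_{i,n}\leq1.$$
For each $n$ we have $\lim_ic_{i,n}=\psi(p_n)=0$. Therefore $|\psi(\tau(h))|\leq\limsup_n|\tr\tau_n(h)|=0$.
\end{proof}

Exactness of the quotient will enter through Kirchberg's notion of weak exactness for von Neumann algebras. We do not need the definition, only the following three properties (see \cite{oz} and \cite[Chapter 14]{bo}). A von Neumann algebra with a weakly dense exact $C^*$-subalgebra is weakly exact. Weak exactness passes to corners and to ranges of normal conditional expectations. Finally, a discrete group is exact if and only if its group von Neumann algebra is weakly exact.

Note that if $V$ is a unital representation of a unital exact $C^*$-algebra $\mc Q$, then $V(\mc Q)'$ is weakly exact. Indeed, it is isomorphic to a corner of $(V(\mc Q)'')^{\mathrm{op}}\vt\B(\mc K)$ for some Hilbert space $\mc K$. The weakly dense subalgebra $V(\mc Q)^{\mathrm{op}}\otimes\K(\mc K)$ is exact, because quotients of exact $C^*$-algebras are exact \cite[Chapter 9]{bo}.

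\begin{theorem}\label{main}
Let $\mc J$ be a closed ideal of a $C^*$-algebra $\mc B$ such that $\mc B/\mc J$ is exact. Then the sequence
$$0\to\mc A\otimes\mc J\to\mc A\otimes\mc B\to\mc A\otimes(\mc B/\mc J)\to0$$
is exact. In particular, this holds for $\mc B=C^*(\F_2)$ and $\mc B/\mc J=C^*_r(\F_2)$.
\end{theorem}

\begin{proof}
After adjoining a unit, we may assume that $\mc B$ and $\mc Q=\mc B/\mc J$ are unital. By density, it is enough to prove that $\|x\|_{\mc J}\leq\|x\|_{\min}$ for finite sums $x=\sum_wa_w\otimes b_w$ with $b_w\in\mc Q$.

Represent $\mc E=(\mc M\otimes\mc B)/(\mc M\otimes\mc J)$ faithfully and unitally on a Hilbert space $\Hi$. This gives commuting unital representations $\rho$ of $\mc M$ and $V$ of $\mc Q$. Put $U=\rho\circ\tau$. Since $\mc T$ is exact,
$$(\mc T\otimes\mc M\otimes\mc B)/(\mc T\otimes\mc M\otimes\mc J)=\mc T\otimes\mc E.$$
By \eqref{quot} we may compute $\|x\|_{\mc J}$ in this algebra, and so $\|x\|_{\mc J}$ is the norm of the operator
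$$X=\sum_w\pi_r(w)\otimes U(w)V(b_w)$$
on $\ell^2(\F)\otimes\Hi$. The subspaces $\Hi_n=\rho(p_n)\Hi$ and $\Hi_\infty=\Hi\ominus\bigoplus_n\Hi_n$ reduce both $\rho$ and $V$. We estimate $X$ on each of the corresponding summands.

On $\Hi_n$ the representation $\rho$ factors through $M_{d_n}$. So $\Hi_n=\C^{d_n}\otimes\mc K_n$, with $U=\tau_n\otimes1$ and $V=1\otimes V_n$ for some representation $V_n$ of $\mc Q$. The restriction of $X$ to $\ell^2(\F)\otimes\Hi_n$ is then $\sum_w\pi_r(w)\otimes\tau_n(w)\otimes V_n(b_w)$, whose norm is at most $\|x\|_{\min}$.

Now restrict $\rho$, $U$ and $V$ to $\Hi_\infty$, and let $\mc N=V(\mc Q)'\subset\B(\Hi_\infty)$. This algebra is weakly exact and contains $\rho(\mc M)$. Suppose that $\varphi$ is a normal state on $\mc N$ which is invariant under conjugation by $U(\Gamma)$. Since $\rho(\mc M_0)=0$ on $\Hi_\infty$, Lemma \ref{states} applies to $\varphi\circ\rho$ and gives
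$$\varphi(U(h))=0\qquad(h\in H\setminus\{e\}).$$
The support projection $p$ of $\varphi$ commutes with $U(\Gamma)$. The state $\varphi$ is faithful on $p\mc Np$, and the unitaries $U(h)p$ lie in its centralizer. The von Neumann algebra $\mc P$ generated by $\{U(h)p:h\in H\}$ therefore has a faithful normal trace vanishing on $U(h)p$ for $h\neq e$, and so is isomorphic to the group von Neumann algebra of $H$. As $\mc P$ is fixed pointwise by the modular group of $\varphi$, Takesaki's theorem \cite{t} provides a normal conditional expectation of $p\mc Np$ onto $\mc P$. Thus $\mc P$ is weakly exact, which contradicts the nonexactness of $H$.

No such state $\varphi$ exists, so Proposition \ref{absorption} shows that the restriction of $X$ to $\ell^2(\F)\otimes\Hi_\infty$ has norm at most $\|\sum_w\lambda(w)\otimes b_w\|_{\min}$. This is at most $\|x\|_{\min}$, because $C^*_r(\F)$ is a quotient of $\mc A$. Hence $\|X\|\leq\|x\|_{\min}$.
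\end{proof}

Recall that a sequence of $\ell$-tuples $y^{(k)}$ in unital $C^*$-algebras $\mc B_k$ converges strongly to an $\ell$-tuple $y$ if $\|P(y^{(k)})\|\to\|P(y)\|$ for every $*$-polynomial $P$ with scalar coefficients.

\begin{cor}
Suppose that $y^{(k)}$ converges strongly to $y$ and that $C^*(1,y)$ is exact. Then $\|P(y^{(k)})\|_{\min}\to\|P(y)\|_{\min}$ for every $*$-polynomial $P$ with coefficients in the nonexact $C^*$-algebra $\mc A$.
\end{cor}

\begin{proof}
Let $\mc B\subset\prod_k\mc B_k$ be the unital $C^*$-algebra generated by the tuple $(y^{(k)})_k$ and the ideal $\mc J=\bigoplus_k\mc B_k$. Then $\mc B/\mc J\cong C^*(1,y)$. By Theorem \ref{main} and \eqref{quot}, we have $\limsup_k\|P(y^{(k)})\|_{\min}=\|P(y)\|_{\min}$. The same holds along every subsequence.
\end{proof}

\begin{remark}
Represent $\mc A$ on $\bigoplus_n\ell^2(\F)\otimes\C^{d_n}$. Modulo the ideal $\K(\ell^2(\F))\otimes\mc M$, the representation $w\mapsto a_w$ agrees with $\lambda\otimes\tau$ and is tempered. It is also tempered in $(\mc T\otimes\mc M)/(\mc T\otimes\mc M_0)=\mc T\otimes(\mc M/\mc M_0)$, by the first part of the proof of Theorem \ref{nonexact} with $\tau_n$ in place of $\overline\tau_n$. The intersection of these two ideals consists of compact operators. Since $C^*_r(\F)$ is simple, $\mc A+\K$ is an extension of $C^*_r(\F)$ by the compact operators. It is not exact, and so it has no completely positive splitting. This argument makes no use of $H$, and works equally well for $\Gamma=SL_3(\Z)$ with any sequence of irreducible representations of increasing finite dimensions. It therefore gives an explicit noninvertible element of $\mathrm{Ext}(C^*_r(\F))$. The existence of such elements was first proved, using random matrices, by Haagerup and Thorbj{\o}rnsen \cite{ht}.

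We do not know whether some separable extension, necessarily with nonexact quotient, detects exactness of all $C^*$-algebras. Nor do we know whether Wassermann's extension detects exactness among reduced $C^*$-algebras of discrete groups.
\end{remark}

\end{document}
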